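\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\AAA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\LL{\mathbb{L}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bA{\mathbf{A}}
\newcommand\ba{\mathbf{a}}
\newcommand\bd{\mathbf{d}}
\newcommand\bq{\mathbf{q}}
\newcommand\bu{\mathbf{u}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\sZ{\mathcal{Z}}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
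\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Degeneracy loci in the Uhlenbeck compactification]
{Degeneracy loci of Dirac operators in the Uhlenbeck compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Leness, we compute the rational homology class, in
the Uhlenbeck compactification, of the locus of anti-self-dual connections
with a harmonic spinor. The contribution of every lower stratum is given
explicitly. This expresses the spin invariants of a smooth four-manifold
through its Donaldson invariants and proves a conjecture of Leness.
\end{abstract}
\maketitle

\section{Introduction}

The spin invariants of Pidstrigach and Tyurin \cite{PT} count
anti-self-dual connections which carry a harmonic spinor. With the aim of
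reducing them to Donaldson invariants, Leness \cite{Len} computed the class
of the locus of such connections on compact subsets of the moduli space. He
conjectured that the lower strata of the Uhlenbeck compactification
contribute a universal correction. In this paper we compute the class on
the whole compactification and deduce the conjecture.

Let $X$ be a closed, connected, oriented, smooth four-manifold with
$b^+(X)>0$, Euler characteristic $\chi$ and signature $\si$. We put no
condition on $b_1(X)$. Fix $w\in H^2(X;\ZZ)$ and a spin$^c$ structure
$W^\pm$, and set $\La=w+c_1(W^+)$. Let $E_\ka$ be the rank-two Hermitian
bundle with $c_1=w$ and $c_2-\frac14c_1^2=\ka$. Let $M_\ka$ be its moduli
space of projectively anti-self-dual connections, $\bar M_\ka$ the
Uhlenbeck compactification, and
\[
\nu_\ell:\bar M_{\ka-\ell}\times\Sym^\ell X\to\bar M_\ka
\]
the map which adds $\ell$ ideal points. The Dirac operators $D_A$ on
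$W^+\otimes E_\ka$ have index $n_a=\frac14(\La^2-\si)-\ka$. We make the
usual genericity assumptions, stated as (R1) and (R2) in
\S\ref{sec:prelim}. If $n_a\le0$, then
$J_\ka=\{[A]:\dim\Ker D_A=1\}$ is a submanifold of $M_\ka$. We orient it by
means of its complex normal bundle $\Hom(\Ker D_A,\Coker D_A)$.

Our formula involves three universal power series. Put
\begin{align*}
H(u,q,t)&=2\sum_{\substack{i,j\ge0\\ i+2j\ge2}}(-1)^{i+j}
\frac{(2i+3j-2)!\,(i+2j)!}{i!\,j!\,(2i+4j)!}\,u^iq^jt^{2i+4j-2},\\
\Delta(u,q,t)&=u^2-4q+t^2u^3-\tfrac92t^2uq-\tfrac{27}{16}t^4q^2 .
\end{align*}
With subscripts denoting derivatives, define $f\in\QQ[u,q][[t]]$ by the
recursion
\begin{equation}\label{eq:f}
tf_t=H(u+qf_q,\,q,\,t),\qquad f|_{t=0}=0,
\end{equation}
and set
\[
G_1=1+qf_{uq},\qquad G_2=\frac{\Delta(u+qf_q,\,q,\,t)}{u^2-4q\exp f_u}.
\]
We show in Lemma \ref{lem:G2} that $G_2$ also lies in $\QQ[u,q][[t]]$.
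Modulo $t^6$,
\begin{equation}\label{eq:low}
\begin{gathered}
f=\tfrac1{12}(u^2-q)t^2+\left(\tfrac{13}{720}uq-\tfrac1{60}u^3\right)t^4,\\
G_1=1+\tfrac{13}{720}qt^4,\qquad G_2=1+ut^2+\tfrac{37}{120}qt^4 .
\end{gathered}
\end{equation}

Let $\AAA(X)$ be the free graded-commutative algebra on
$\bigoplus_{i\le3}H_i(X;\QQ)$, with $H_i$ in degree $4-i$, and let
$\wp\in\AAA(X)$ be the class of a point. Write
$R_\ell=\AAA(X)\otimes H^\bullet(\Sym^\ell X;\QQ)$. Let
$\bu\in\AAA(X)\otimes H^\bullet(X)$ be the element with $\bu/\beta=\beta$
for $\beta\in H_{\le3}(X)$ and with $\int_X\bu$ equal to the instanton
number. Let $\bq$ be a general element of $H^\bullet(X)$, with
anticommuting coordinates on the odd part, and let $q$ be its component in
$H^0(X)$. With $L=1+\frac12t\La$, define
\begin{multline}\label{eq:T}
T(\bu,\bq)=\exp\left(\int_X\bigl(\bu\log L+f(\bu,L\bq,t/L)\bigr)\right)\\
\times G_1(\wp,q,t)^{\chi/2}\,G_2(\wp,q,t)^{\si/8}.
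\end{multline}
We identify $r\in R_\ell$ with the polynomial
$\int_{\Sym^\ell X}r\,\bq^{\times\ell}$. The part of $T$ of degree $\ell$
in $\bq$ is then a series $T_\ell=\sum_kT_{\ell,k}t^k$. By homogeneity
($u,q,t$ have weights $4,8,-2$), the class $T_{\ell,k}\in R_\ell$ has degree
$2k-4\ell$. Through the $\mu$-map, and with $\int_X\bu=\ka-\ell$, it
defines a cohomology class on $\bar M_{\ka-\ell}\times\Sym^\ell X$.

\begin{thm}\label{thm:main}
Suppose that $n_a\le0$ and put $k=1-n_a$. Then the closure of $J_\ka$ in
$\bar M_\ka$ has rational homology class
\begin{equation}\label{eq:main}
[\bar J_\ka]=\sum_{0\le\ell\le k/2}
\nu_{\ell*}\left(T_{\ell,k}\frown
[\bar M_{\ka-\ell}\times\Sym^\ell X]\right).
\end{equation}
\end{thm}

Only the term $\ell=0$ survives on $M_\ka$. For $b_1(X)=0$ that term is the
class found in \cite[Thm.~1.1]{Len}, apart from a factor $(-1)^k$ there
which amounts to conjugating the normal bundle.

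Write $D_\ka$ and $P_\ka$ for the Donaldson and spin invariants, that is,
for the pairings of $\mu$-classes with $[\bar M_\ka]$ and $[\bar J_\ka]$.

\begin{thm}\label{thm:spin}
For $h\in H_2(X;\QQ)$ and $y\in\QQ$, put $\bq=\exp\PD(h+y\wp)$. Then
\[
P_\ka\bigl(e^{h+y\wp}\bigr)=\sum_{0\le\ell\le k/2}
D_{\ka-\ell}\bigl(e^{h+y\wp}\,T_{\ell,k}(\bu,\bq)\bigr).
\]
In particular, \cite[Conjecture 4.2]{Len} is true.
\end{thm}

For manifolds of simple type the sum has a closed form. Put
$c=2\chi+3\si$ and $\chi_h=\frac14(\chi+\si)$.

\begin{thm}\label{thm:simple}
Suppose in addition that $b_1(X)=0$, that $b^+(X)\ge3$ is odd, and that $X$
has simple type, with Donaldson series $e^{Q_X/2}\sum_Kc_Ke^K$ for the class
$w$, as in \cite{KM}. Put $\delta=4\ka-3\chi_h$ and
$\la=2\sqrt s\,(1+2s)^{1/4}$. Then $P_\ka(e^{h+y\wp})$ is the part of degree
$\delta-k$, where $\deg h=1$ and $\deg y=2$, of the coefficient of
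$\la^\delta$ in
\begin{equation}\label{eq:simple}
\sum_Kc_K\,\frac{(1+3s)^{(c-\chi_h)/2}}{(1+2s)^{(\La^2+c+3\chi_h)/4}}
\left(\frac{\sqrt{1+3s}+\sqrt s}{\sqrt{1+2s}}\right)^{K\cdot\La}e^{\,N_K},
\end{equation}
where
\[
N_K=4s(2+3s)y+2s(1+2s)Q_X(h)+2s\langle\La,h\rangle
+2\sqrt{s(1+3s)}\,\langle K,h\rangle .
\]
\end{thm}

Leung \cite{Leu} proved Theorem \ref{thm:spin} for $n_a=0$ and $n_a=-1$, and
made partial computations for $n_a=-2$; see \cite[\S4]{Len}. In physics,
Chern classes of the index bundle describe a massive hypermultiplet
\cite{LNS,MW}. Series of the shape \eqref{eq:simple} were conjectured by
G\"ottsche and Kool \cite{GK} for virtual Segre numbers of projective
surfaces, and were derived from the path integral by Furrer and Manschot
\cite{FuM}. The formal computation in \S\ref{subsec:formal} is modelled on
this circle of ideas. It uses the one-flavour curve of Seiberg and Witten
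\cite{SW} and the factors attached to $\chi$ and $\si$ in \cite{MW,GNY}, and
Hamilton--Jacobi equations appear in this context in \cite{LNS}. We prove
directly all that we need from it.

The obstacle identified in \cite[\S4]{Len} is that the gluing charts of the
lower strata overlap. We do not use these charts. In \S\ref{sec:prelim} we
thicken the moduli spaces until they approximate the spaces of all
connections, and find that \eqref{eq:main} holds with \emph{some}
coefficients. In \S\ref{sec:chern} we observe that the index bundles at
levels $\ka$ and $\ka-\ell$ differ locally by a bundle of rank $\ell$. This
gives relations like Mumford's for bundles on a curve \cite[\S9]{AB}. They
determine all the coefficients from one constant, which we find by gluing a
single instanton. Theorems \ref{thm:spin} and \ref{thm:simple} are deduced
in \S\ref{sec:compare}.

\section{Preliminaries}\label{sec:prelim}

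We use Borel--Moore homology and sheaf cohomology, with rational
coefficients unless stated otherwise. A locally compact space has a
fundamental class if it contains an oriented $d$-manifold as an open subset
whose complement has dimension at most $d-2$.

\subsection{ASD moduli spaces and their thickenings}
Connections are of class $L^6_1$, hence continuous, and induce a fixed
smooth connection on $\det E_\ka$. Gauge transformations have determinant
one. We assume:
\begin{itemize}
\item[(R1)] All points of all the spaces $M_\ka$ are irreducible and regular.
\end{itemize}
This holds for generic metrics if no flat $\SO(3)$ bundle has
$w_2\equiv w$ \cite{DK,KM}. As usual, the invariants for other $w$ are
defined by passing to a blow-up, where this condition holds. Write $d(\ka)$
for the expected dimension of $M_\ka$. The only gluing theorem we need is
the following one, due to Taubes and Donaldson.

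\begin{thm}[{\cite[Chapters 7 and 8]{DK}, \cite{Don}}]\label{thm:glue}
Near $([A_0],x_0)\in M_\ka\times X$, the space $\bar M_{\ka+1}$ is the
product of an open set in $M_\ka\times X$ with a neighborhood of the vertex
in the cone $E_{x_0}/\pm1$ on the space $\SO(3)$ of gluing parameters. The
connections in this chart are small deformations of those obtained by
splicing a standard instanton into $A_0$. The standard orientations agree
when the cone has its complex orientation.
\end{thm}

The sign in the last sentence is universal, and can be read off from
K\"ahler surfaces.

We use Kronheimer's holonomy perturbations \cite[\S3]{Kr}. Choose closed
balls $B_i\subset X$ and submersions $\gamma_i:B_i\times S^1\to X$ with
$\gamma_i(x,1)=x$. We require that, for each $x$, the loops
$\gamma_i(x,\cdot)$ with $x\in\operatorname{int}B_i$ be $C^1$-dense among
the loops based at $x$. Let $l_i$ bound the lengths of the loops of
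$\gamma_i$, and let $\Hol_i(A)$ be the section of $\operatorname{End}E$ over
$B_i$ given by their holonomies. Let $\Pi$ be the separable Banach space of
sequences $\omega=(\omega_i)$, $\omega_i\in L^6(B_i;\La^+\otimes\CC)$, with
$\sum e^{l_i}\|\omega_i\|<\infty$. Consider the equation
\begin{equation}\label{eq:asd}
(F_A^+)_0=\sum_i\bigl(\omega_i\otimes\Hol_i(A)\bigr)_0,
\end{equation}
where $(\cdot)_0$ is projection to $\La^+\otimes\mathfrak{su}(E)$. In $C^0$
norms the $m$-th derivative of $\Hol_i$ is bounded by $(Cl_i)^m$. So the
right side is smooth in $(A,\omega)$, and its derivative in $A$ is compact.

\begin{lem}\label{lem:flag}
There are subspaces $0=\Pi_0\subset\Pi_1\subset\cdots$ of $\Pi$, with
$\dim\Pi_n=n$, having the following properties for all $\ka$. The space
$M^n_\ka$ of irreducible solutions $([A],\omega)$ of \eqref{eq:asd} with
$\omega\in\Pi_n$ is cut out transversely, and is an oriented manifold of
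dimension $d(\ka)+n$. The map
$\mu:\AAA(X)\to\varprojlim_nH^\bullet(M^n_\ka)$ is an isomorphism in each
degree.
\end{lem}

\begin{proof}
If $A$ is irreducible, Burnside's theorem shows that finitely many
$\Hol_i(A)$ span $\operatorname{End}E$ at every point. Hence the right side
of \eqref{eq:asd}, as a linear map of $\omega$, has a bounded right inverse.
The space $\mathfrak M$ of all irreducible solutions is therefore an affine
bundle over the space $\mathcal B^*_\ka$ of irreducible connections modulo
gauge. Thus
$H^\bullet(\mathfrak M)=H^\bullet(\mathcal B_\ka^*)=\AAA(X)$. The last
equality holds for any $b_1$, since $\mathcal B^*_\ka$ is rationally a
component of the space of maps from $X$ to $K(\ZZ,4)$; see
\cite[\S2]{AB} and \cite[\S5.1]{DK}.

The projection $\mathfrak M\to\Pi$ is Fredholm of index $d(\ka)$, it is
oriented by \cite{Don}, and $0$ is a regular value by (R1). By the
Sard--Smale theorem, a generic sequence in $\Pi$ spans a flag which has
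dense union and is transverse to these projections for all $\ka$.

It remains to see that a compact set $\Sigma\subset\mathfrak M$ can be
deformed into some $M^n_\ka$, keeping its intersection with a given
$M^m_\ka$ fixed (compare \cite{Muk}). After increasing $m$, the map
$\pi:\mathfrak M\to\Pi/\Pi_m$ is a submersion near $\Sigma$. Choose a
locally Lipschitz right inverse of $d\pi$. Approximate $\pi|_\Sigma$
uniformly by a map into some $\Pi_n/\Pi_m$ which vanishes where $\pi$ does.
Lifting the short segments between the two maps gives the deformation.
\end{proof}

Set
\[
Y^n_\ka=\bigsqcup_{\ell\ge0}M^n_{\ka-\ell}\times\Sym^\ell X,
\]
so that $Y^0_\ka=\bar M_\ka$. We call $\ell$ the \emph{level} of a point
$\bA=([A],\omega,\bx)$. Uhlenbeck convergence means convergence of $\omega$,
weak convergence of the measures $|F_A|^2+8\pi^2\sum_{x\in\bx}\delta_x$, and
convergence of $A$ in $L^6_{1,\mathrm{loc}}$, modulo gauge, away from the
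limiting ideal points.

\begin{lem}
The space $Y^n_\ka$ is locally compact and metrizable, and the maps
$\nu_\ell:Y^n_{\ka-\ell}\times\Sym^\ell X\to Y^n_\ka$ are proper.
\end{lem}

\begin{proof}
We follow \cite[\S3]{Kr}. Admit reducible solutions for the moment, and take
a sequence of solutions with $\omega$ convergent. Then $F^+_A$ is bounded in
$L^6$, so the energy is bounded. Away from a finite set, Uhlenbeck's gauge
fixing gives a subsequence converging weakly in $L^6_{1,\mathrm{loc}}$,
hence locally uniformly. Since $\gamma_i$ is a submersion, almost all of its
loops miss the finite set. By dominated convergence the right side of
\eqref{eq:asd} converges in $L^6$. So the convergence is strong and the
limit solves \eqref{eq:asd}. The limit extends over the finite set in
$L^2_1$ by \cite{Uh}, and then in $L^6_1$ by elliptic regularity. By the
Chern--Weil formula, the energy lost at each point is a multiple of $8\pi^2$.

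The parameter $\omega$, the measure, and the functions
$\operatorname{tr}\Hol_i(A)\in L^1(B_i)$ separate ideal solutions and are
continuous under Uhlenbeck convergence. They define a metric for which the
space of all ideal solutions is proper over $\Pi_n$. Irreducibility is
detected by two loops, so it is an open condition.
\end{proof}

We often omit $n$ from the notation. The level $\ell$ has codimension
$4\ell$, so $Y_\ka$ has a fundamental class.

\subsection{The $\mu$-classes}\label{subsec:mu}
Let $I\subset Y_\ka\times X$ be the closed set of pairs $(\bA,x)$ with
$x\in\bx$. Given $\bA$, choose a point $b\in X$ and two loops at $b$ which
avoid $\bx$ and have non-commuting holonomies. On a neighborhood $O$ of
$\bA$, these holonomies determine a frame of $E_b$ up to sign. Parallel
transport from $b$ then defines a universal bundle over
$(O\times X)\setminus I$. These local bundles are identified on overlaps up
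to sign. A \emph{twisted} bundle is a collection of local bundles whose
transition maps fail the cocycle condition by the same signs. Twisted
bundles have rational Chern classes with the usual properties. The frames of
$\mathfrak{su}(E)$ form an ordinary $\SO(3)$ bundle
$\FF\to(Y_\ka\times X)\setminus I$.

For unperturbed moduli spaces, the $\mu$-classes are extended over the lower
strata in \cite{DK,FM}. The next lemma does this without gluing. Let
$\bd_i\in H^4(X^\ell\times X)$ be the class of the diagonal $x_i=x$.

\begin{lem}\label{lem:mu}
There are classes $\bar\bu\in H^4(Y^n_\ka\times X;\ZZ[\frac12])$, compatible
in $n$, which extend $-\frac14p_1(\FF)$. The pullback of $\bar\bu$ to
$Y^n_{\ka-\ell}\times X^\ell\times X$ is $\bar\bu+\bd_1+\dots+\bd_\ell$.
\end{lem}

\begin{proof}
Use coefficients in $\ZZ[\frac12]$, for which $\SO(3)$ is a homology sphere.
The map $\FF_\bA\to X$ has relative homology $H_j(X,\FF_\bA)=0$ for $j<4$.
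The group $H_4(X,\FF_\bA)$ is generated by pairs $(B,\tau)$, where $B$ is a
ball whose boundary misses $\bx$ and $\tau$ is a section over $\partial B$.

Both $\FF$ and $Y_\ka\times X$ are topological submersions over $Y_\ka$. For
such a submersion $g$, the complex $Rg_!g^!\ZZ[\frac12]$ computes the
homology of the fibers. Let $\mathcal N$ be the cone of the map between
these two complexes. Its cohomology sheaves lie in degrees at most $-4$, so
Verdier duality gives
\[
H^4(Y_\ka\times X,\FF)=\Hom(\mathcal N,\ZZ[\tfrac12][4])
=\Hom(\mathcal H^{-4}\mathcal N,\ZZ[\tfrac12]).
\]
Thus a relative class is the same as a locally constant family of linear
forms on the groups $H_4(X,\FF_\bA)$. The same holds after base change.

Assign to $(B,\tau)$ the value of $-\frac14p_1$ on the bundle of $A$ over
$B$, relative to $\tau$, plus the number of points of $\bx$ in $B$. This is
the mass in $B$ of the measure
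$\frac1{8\pi^2}\operatorname{tr}(F_A)_0^2+\sum\delta_x$, minus a
Chern--Simons integral over $\partial B$. It is continuous under Uhlenbeck
convergence and takes discrete values, so it is locally constant. Let
$\bar\bu$ be the image of the resulting relative class. All the assertions
hold for the relative classes on each fiber, and hence globally.
\end{proof}

Slant product with $\bar\bu$ defines $\mu:\AAA(X)\to H^\bullet(Y_\ka)$. Its
pairings agree with the intersection numbers of \cite[\S2]{KM} and
\cite{Len}. Indeed, $\mu(\beta)$ is the usual class on the open set where no
ideal point lies in the closed neighborhood of $\beta$ used to define its
geometric representative. So it lifts to a class supported on the union of
that representative and the complement of the open set, and the lift can be
chosen to extend the Thom class. The usual dimension count shows that these
supports meet on $\bar M_\ka$, or on $\bar J_\ka$, only in the top level.

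The subspace $Y^n_\ka\subset Y_\ka^{n+1}$ is the zero set of a coordinate on
$\Pi_{n+1}$. Cap product with the pullback of the generator of
$H^1(\RR,\RR\setminus0)$ gives a Gysin map, which we sign so that it
preserves fundamental classes. A \emph{stable class} of codimension $j$ is
an element of $\varprojlim_nH_{d(\ka)+n-j}(Y^n_\ka)$.

\begin{prop}\label{prop:span}
Every stable class of codimension $2k$ has the form
\[
\sum_\ell\nu_{\ell*}\bigl(r_\ell\frown[Y_{\ka-\ell}\times\Sym^\ell X]\bigr),
\]
with $r_\ell\in R_\ell$ of degree $2k-4\ell$ and independent of $n$.
\end{prop}

\begin{proof}
Let $Y^{\ge\ell}$ be the closed set of points of level at least $\ell$. The
sequences
\[
H_\bullet(Y^{\ge\ell+1})\to H_\bullet(Y^{\ge\ell})\to
H_\bullet(M^n_{\ka-\ell}\times\Sym^\ell X)
\]
are exact. They remain exact in the inverse limit, because they are dual to
a direct system of exact sequences in compactly supported cohomology. The
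space on the right is an oriented rational homology manifold. By Poincar\'e
duality and Lemma \ref{lem:flag}, the limit on the right is $R_\ell$. So a
stable class coming from $Y^{\ge\ell}$ differs from a term of the stated
form by one coming from $Y^{\ge\ell+1}$. The latter vanishes for dimensional
reasons once $4(\ell+1)>2k$.
\end{proof}

\subsection{Dirac operators}
We allow $D_A$ to include a fixed smooth zeroth-order term $W^+\to W^-$.
Parallel transport along minimal geodesics from the point $b$ of
\S\ref{subsec:mu} trivializes $E$ almost everywhere. By dominated
convergence, this makes the spaces $L^2(W^\pm\otimes E)$ into twisted
Hilbert bundles over $Y_\ka$, with strongly continuous transition maps.

\begin{lem}\label{lem:spinors}
Suppose that $\bA_i\to\bA$, that $\|\Phi_i\|_{L^2}\le1$, and that
$D_{A_i}\Phi_i\to\varphi$ in $L^2$. Then a subsequence of $\Phi_i$ converges
in $L^2$ to a spinor $\Phi\in L^2_1$ with $D_A\Phi=\varphi$.
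\end{lem}

\begin{proof}
The Weitzenb\"ock formula on $W^+\otimes E$ involves the curvature of $A_i$
only through $F^+_{A_i}$, which is bounded in $L^6$. By the Kato, Sobolev
and interpolation inequalities, $\nabla_{A_i}\Phi_i$ is bounded in $L^2$ and
$\Phi_i$ is bounded in $L^4$. Hence a subsequence converges in $L^2$ away
from the ideal points, and no $L^2$ mass accumulates at them. Finally,
points are removable for $L^2_1$ sections in dimension four.
\end{proof}

A \emph{stabilization} over an open set $O\subset Y_\ka$ consists of a
twisted bundle $\Xi\to O$, of finite rank $N>-n_a$ and with trivial rational
Chern classes, and a continuous linear map $\psi:\Xi\to L^2(W^-\otimes E)$
which is onto $\Coker D_A$ at every point.

\begin{lem}
Every relatively compact open set $O$ has a stabilization.
\end{lem}

\begin{proof}
On $\bar O$ the sign cocycle is pulled back from a finite subcomplex of
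$K(\ZZ/2,2)$. Choose a larger finite subcomplex whose reduced rational
cohomology restricts to zero on the first. By Serre's theorem
\cite[Thm.~1.6]{Gro}, every torsion class in $H^3(\,\cdot\,;\ZZ)$ of a finite
complex comes from a bundle of projective spaces. So the larger complex
carries a nonzero twisted bundle. Its pullback $\Xi_0$ has trivial rational
Chern classes.

By Lemma \ref{lem:spinors}, $\dim\Coker D_A$ is bounded on $O$, by $m$ say.
Let $S$ be one level of $O$. Near any point of $S$ there is a map
$\Xi_0^{\oplus m}\to L^2$, constant in local trivializations, which is onto
the cokernels at nearby points of $S$. Since $S$ is finite-dimensional, the
resulting cover of $S$ has a refinement made of finitely many countable
families of disjoint open sets. For each member of one family, multiply the
local map by a small continuous function on $O$ whose restriction to $S$ is
positive exactly on that member. Add these maps, and take the direct sum
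over all families and all levels.
\end{proof}

Given a stabilization, let
\[
\sZ_\psi=\{(\bA,[\Phi:v]):D_A\Phi=\psi(v)\}
\subset\PP\bigl(L^2(W^+\otimes E)\oplus\Xi\bigr).
\]
The projection $\pi:\sZ_\psi\to O$ is proper by Lemma \ref{lem:spinors}.
Over the level $\ell$ it is a bundle with fiber $\CC\PP^{n_a+\ell+N-1}$. The
part of $\sZ_\psi$ over that level thus has codimension $2\ell$, and
$\sZ_\psi$ has an integral fundamental class. The square of the twisted line
bundle $\mathcal O(1)$ is untwisted, so $\zeta=c_1(\mathcal O(1))$ is
defined over $\ZZ[\frac12]$. We imitate the Segre classes of a cone
\cite[Chapter 4]{Ful}.

\begin{defn}\label{defn:C}
Set $C_k=\pi_*(\zeta^{n_a+N-1+k}\frown[\sZ_\psi])$ and $C=\sum_{k\ge0}C_kt^k$.
\end{defn}

If $(\Xi',\psi')$ is another stabilization, of rank $N'$, then $\sZ_\psi$ is
the zero set of the section $v'$ of $\Xi'\otimes\mathcal O(1)$ on
$\sZ_{\psi\oplus\psi'}$. This section is transverse along the fibers, and the
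Euler class is $\zeta^{N'}$. Since fundamental classes are determined on the
top level, $\zeta^{N'}\frown[\sZ_{\psi\oplus\psi'}]=[\sZ_\psi]$. So $C_k$ is
independent of the stabilization. Exhausting $Y^n_\ka$ by such sets $O$, we
obtain a class on $Y^n_\ka$. Stabilizations restrict from $Y_\ka^{n+1}$ to
$Y_\ka^n$, so $C_k$ is a stable class of codimension $2k$.

The next lemma is the computation of \cite[\S3]{Len}, written for arbitrary
$b_1$.

\begin{lem}\label{lem:top}
On $M^n_\ka$, the class $C$ is Poincar\'e dual to the Chern polynomial
$c_t(-\Ind D)$, and $c_t(-\Ind D)=T_0$.
\end{lem}

\begin{proof}
The first assertion is the projective bundle formula. The families index
theorem gives
\[
\ch(\Ind D)=\int_X2\cos\sqrt{\bu}\;e^{\La/2}
\left(1-\tfrac1{24}p_1(X)\right).
\]
Let $\phi(s)=O(s^3)$ satisfy $\phi''(s)=-\log(1+ts)$. Multiplying $\ch_k$ by
$(-t)^k(k-1)!$ and summing over $k\ge1$, we obtain
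\[
\log c_t(-\Ind D)=\sum_\pm\int_X\left(\phi-\tfrac1{24}p_1(X)\phi''\right)
\left(\tfrac12\La\pm\sqrt{-\bu}\right).
\]
Expansion about $\frac12\La$ gives $\log T_0$, because
\begin{equation}\label{eq:f0}
f(u,0,t)=\sum_{k\ge1}\frac{t^{2k}(-u)^{k+1}}{k(2k+1)(2k+2)},\qquad
G_2(u,0,t)=1+t^2u .
\end{equation}
\end{proof}

\subsection{The degeneracy locus}
The transversality condition used to define the spin invariants is the
following.
\begin{itemize}
\item[(R2)] For $\ka'\le\ka$, $[A]\in M_{\ka'}$ and $0\ne\Phi\in\Ker D_A$,
Clifford multiplication on $\Phi$ maps $T_AM_{\ka'}$ onto $\Coker D_A$.
\end{itemize}
It holds for generic parameters \cite{PT,Fee,Tel}. We use it only in the
next lemma.

\begin{lem}\label{lem:J}
If $n_a\le0$, then $\bar J_\ka$ has a fundamental class, and
$[\bar J_\ka]=C_{1-n_a}$ in $H_\bullet(\bar M_\ka)$.
\end{lem}

\begin{proof}
The set $J'=\{\bA\in\bar M_\ka:\Ker D_A\neq0\}$ is closed by Lemma
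\ref{lem:spinors}. By (R2), the locus in $M_{\ka-\ell}$ where
$\dim\Ker D_A=m\ge1$ lies locally in a submanifold of codimension
$2(m-n_a-\ell)$. The corresponding part of $J'$ has dimension at most
$\dim J_\ka-2(m-1)-2\ell$. Hence $J'\setminus J_\ka$ has codimension at
least two, and top-dimensional classes on $J'$ correspond to classes on
$J_\ka$.

Now $C_{1-n_a}=\pi_*(\zeta^N\frown[\sZ_\psi])$, and $\zeta^N$ is the Euler
class of $\Xi\otimes\mathcal O(1)$. The section $v$ localizes this class on
$J'$. The multiplicity along $J_\ka$ is local and, as above, independent of
$\psi$, so we may compute it with a smooth $\psi$. Then $v$ vanishes
transversely by (R2), and the multiplicity is $1$.
\end{proof}

\section{Chern classes across the lower strata}\label{sec:chern}

\subsection{A formal computation}\label{subsec:formal}
We study the equation
\begin{equation}\label{eq:HJ}
t\Psi_t=H(q\Psi_q,q,t)
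\end{equation}
and its characteristic vector field
$\xi=t\partial_t+qH_q\partial_u-H_uq\partial_q$. Since $H=O(t^2)$, a solution
of \eqref{eq:HJ}, or a function killed by $\xi$, is determined as a power
series in $t$ by its value at $t=0$. Applying $q\partial_q$ to
\eqref{eq:HJ} gives exactly the condition that $\xi$ be tangent to the
surface $u=q\Psi_q$. Put
\[
V=u-z-\tfrac14t^2z^2-q/z .
\]
Then $\Delta$ is the discriminant of the cubic $zV$.

\begin{lem}\label{lem:exact}
There is $g\in\QQ[u,q,z][[t]]$ such that $\xi V=2Vzg_z+gzV_z$. Equivalently,
$\xi\sqrt V=z\partial_z(g\sqrt V)$.
\end{lem}

\begin{proof}
For $n\ge0$ set
\[
g_n=\sum_{i,j\ge0}(-1)^{i+j+n}
\frac{(2i+3j+n)!\,(i+2j+n)!}{i!\,j!\,(2i+4j+2n+1)!}\,u^iq^jt^{2i+4j+2n}.
\]
Then $H_u=1-g_0$ and $H_q=g_1$. For $n\ge1$, the expression
\[
2nug_n-(2n-1)g_{n-1}-\tfrac12(n-1)t^2g_{n-2}-(2n+1)qg_{n+1}
\]
equals $-1$ if $n=1$ and $0$ otherwise. Indeed, for $(n,i,j)\ne(1,0,0)$ its
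coefficient of $u^iq^j$ is, term by term, a common multiple of
\[
2ni-(2n-1)(2i+3j+n-1)+(n-1)(2i+4j+2n-1)+(2n+1)j=0 .
\]
So $\tilde g=\sum g_nz^n$ satisfies
$2Vz\tilde g_z+\tilde gzV_z=-z-qg_1+qg_0/z$. Since
$\xi V=-\frac12t^2z^2+qg_1+(1-g_0)q/z$, we may take $g=1-\tilde g$.
\end{proof}

\begin{lem}\label{lem:G2}
The series $G_2$ lies in $1+t\,\QQ[u,q][[t]]$.
\end{lem}

\begin{proof}
The locus $V=V_z=0$ is parameterized by
\begin{equation}\label{eq:node}
u=2z+\tfrac34t^2z^2,\qquad q=z^2+\tfrac12t^2z^3 .
\end{equation}
The kernel of the corresponding map $\QQ[u,q][[t]]\to\QQ[z][[t]]$ is
generated by $\Delta$, because this is so modulo $t$. On this locus
$d\Delta=\Delta_u\,dV$, and $\xi V=0$ by Lemma \ref{lem:exact}. Hence
$\xi\Delta/\Delta\in t\,\QQ[u,q][[t]]$. Solving order by order in $t$, we
find $G\in1+t\,\QQ[u,q][[t]]$ with $\xi(\Delta/G)=0$.

By \eqref{eq:f}, $u_0\log q+f(u_0,q,t)$ solves \eqref{eq:HJ} for each $u_0$.
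Define functions $u_0,q_0$ of $(u,q,t)$ by $u=u_0+qf_q(u_0,q,t)$ and
$q_0=q\exp f_u(u_0,q,t)$. Then $\xi u_0=0$, and differentiating
\eqref{eq:HJ} in $u_0$ gives $\xi q_0=0$. So $\Delta/G=u_0^2-4q_0$, as the
two sides agree at $t=0$. Thus $G_2=G(u+qf_q,q,t)$.
\end{proof}

Let $\by$ be a second general element of $H^\bullet(X)$. Let $\partial_\by$
be the $H^\bullet(X)$-valued derivation with
$\partial_\by\int_X\gamma\by=\gamma$ for even $\gamma$. Define an operator on
functions of $\bq$ by
\[
(\hat T\mathcal W)(\bq)=T(\partial_\by,\bq)\,\mathcal W(\bq e^{\by})\big|_{\by=0}.
\]
Each coefficient of $t$ in $\hat T$ is a differential operator of finite
order.

\begin{lem}\label{lem:transport}
Let $\Psi(a,q,t)$ be a solution of \eqref{eq:HJ} depending on a parameter
$a$, and put $U=q\Psi_q$. Define $u_0,q_0$ by $u_0=U(a,q_0,0)$ and
$q_0=q\exp f_u(u_0,q,t)$. Then $\Psi_a(a,q,t)=\Psi_a(a,q_0,0)$. If $\ba$ is
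an even class with component $a$ in $H^0(X)$, then $\hat T$ takes
$\beta(a,q)\exp\int_X\Psi(\ba,\bq,0)$ to
\[
\beta(a,q_0)\left(\frac{U_a(a,q,t)}{U_a(a,q_0,0)}\right)^{\chi/2}
\left(\frac{\Delta(U,q,t)}{\Delta(u_0,q_0,0)}\right)^{\si/8}
\exp\int_X\Psi(\ba,L\bq,t/L).
\]
\end{lem}

We shall use this with $U$ in $\QQ[a^{\pm1}][[q,t]]$ or in
$\QQ[q^{\pm1/4}][[a,t]]$. In both cases the denominators are nonzero.

\begin{proof}
For series $\phi(u)=O(t)$ and $\psi(y)$ whose coefficients are even classes
on $X$, we claim that
\begin{multline}\label{eq:wick}
e^{\int_X\phi(\partial_\by)}\,e^{\int_X\psi(\by)}\Big|_{\by=0}\\
=\exp\int_X\left(\phi(u)+\psi(y)-uy
-\tfrac12e(X)\log\bigl(1-\phi''(u)\psi''(y)\bigr)\right),
\end{multline}
evaluated at the critical point $u=\psi'(y)$, $y=\phi'(u)$. By the Leibniz
rule, the logarithm of the left side is a sum over connected bipartite
graphs, with a copy of $X$ at each vertex and a diagonal class on each edge.
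For a graph with first Betti number $m$, the product of these classes is the
small diagonal times $e(X)^m$. So the logarithm is
$\sum_m\int_Xe(X)^mS_m$, where $S_m$ is the $m$-loop term of the same
expansion in one variable. As usual, $S_0$ is the critical value and
$S_1=-\frac12\log(1-\phi''\psi'')$. Since $e(X)^2=0$, this proves
\eqref{eq:wick}.

Take $\phi(u)=u\log L+f(u,L\bq,t/L)$ and $\psi(y)=\Psi(\ba,\bq e^y,0)$. The
factors $\beta,G_1,G_2$ add multiples of the point class to $\phi$ and
$\psi$, so they are simply evaluated at the critical point. Translating $y$
by $\log L$ shows that the critical value is $S(\ba,L\bq,t/L)$, where
$S(a,q,t)$ is the critical value of $f(u,q,t)+\Psi(a,qe^y,0)-uy$. The
critical point of this function is $u=u_0$, $qe^y=q_0$, and
\[
qS_q=u_0+qf_q,\qquad tS_t=tf_t,\qquad S_a=\Psi_a(a,q_0,0).
\]
Thus $S$ solves \eqref{eq:HJ} and equals $\Psi$ at $t=0$, so $S=\Psi$. In
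particular $U=u_0+qf_q(u_0,q,t)$, which identifies $G_2(u_0,q,t)$ with the
stated ratio of discriminants. Differentiating in $a$ gives
\[
U_a(a,q,t)=G_1\,\frac{\partial u_0}{\partial a}
=\frac{G_1\,U_a(a,q_0,0)}{1-\phi''\psi''},
\]
which accounts for the remaining factor.
\end{proof}

Fix the value of $\int_X\bu$. For $e\in R_i$, let $T_j\star e\in R_{i+j}[[t]]$
be the pushforward of $T_j(\bu+\bd_1+\dots+\bd_i)\,e$ under
$\Sym^iX\times\Sym^jX\to\Sym^{i+j}X$.

\begin{prop}\label{prop:formal}
There are $e_\ell\in R_\ell[\wp^{-1}]$, independent of $\La$, such that
$e_0=1$, the restriction of $e_1$ to a point of $X$ is $1/(2\wp)$, and
\[
T_0^{-1}\sum_{j=0}^\ell T_j\star e_{\ell-j}
\]
is a polynomial in $t$ of degree at most $\ell$.
\end{prop}

\begin{proof}
Let $\mathcal P=\QQ[a^{\pm1}][[q,qt]]$. Expand $\sqrt V$ in powers of $z$ and
$q/z$, and let $\alpha(u,q,t)=u-q/(2u)+O(q^2)$ be the square of the
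coefficient of $z^0$. It is a series in $q$ and $qt$, since each factor
$t^2z^2$ needs two factors $q/z$. So the equation $\alpha(U,q,t)=a$ has a
unique solution $U=a+q/(2a)+\cdots$ in $\mathcal P$. Define
$F\in\mathcal P$ by $qF_q=U-a$ and $F|_{q=0}=0$, and set
\[
\Psi=a\log q+f(a,0,t)+F .
\]
By Lemma \ref{lem:exact} we have $\xi\alpha=0$, so $\Psi$ satisfies the
$q$-derivative of \eqref{eq:HJ}. It satisfies \eqref{eq:HJ} at $q=0$ by
\eqref{eq:f}. Hence it is a solution.

We claim that $\Delta(U,q,t)$ is divisible by
$\Delta(a,0,t)=a^2(1+t^2a)$, with quotient in $\mathcal P$. Its coefficient
of $q^\ell$ has degree at most $\ell+2$ in $t$, so it suffices to show that
it vanishes at $a=-t^{-2}$. Solve $2z_1+z_0=-4t^{-2}$ and
$q=-\frac14t^2z_1^2z_0$ in $\QQ[t^{\pm1}][[q]]$, with $z_0=O(q)$. For
$u=-\frac14t^2(z_1^2+2z_0z_1)=-t^{-2}+O(q)$ we have
\[
V=-\tfrac14t^2z_1^2(1-z/z_1)^2(1-z_0/z).
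\]
Hence $\Delta(u,q,t)=0$ and
$\alpha=-\frac14t^2(z_1+\frac12z_0)^2=-t^{-2}$, which proves the claim.

It follows that the part of degree $\ell$ in $\bq$ of
\[
Z=U_a^{\chi/2}\left(\frac{\Delta(U,q,t)}{\Delta(a,0,t)}\right)^{\si/8}
\Bigg|_{a=\wp}\ \exp\int_XF(\bu,L\bq,t/L)
\]
has degree at most $\ell$ in $t$. Define $\sum e_\ell=Z|_{t=0}$. Lemma
\ref{lem:transport}, with $\ba=\bu$, gives
\[
T(\bu+\partial_\by,\bq)\,Z|_{t=0}(\bq e^\by)\big|_{\by=0}=T_0Z .
\]
When classes are viewed as polynomials in $\bq$, pushforward becomes
multiplication and $\sum\bd_i$ acts as $\partial_\by$. So the left side is
$\sum T_j\star e_i$.
\end{proof}

We shall also need the series
\[
\gamma_\ell=\sum_k\gamma_{\ell,k}t^k
=T_0(\bu+\bd_1+\dots+\bd_\ell)/T_0(\bu)\in R_\ell[[t]].
\]

\begin{lem}\label{lem:unit}
If $\ell\ge1$ and $p>\ell+1$ is prime, then $\gamma_{\ell,p-1}$ divides a
power of $\wp$ in $R_\ell$. If $\La$ is not torsion, then
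$\gamma_{2,3}\neq0$.
\end{lem}

\begin{proof}
Restriction to a point of $\Sym^\ell X$ has nilpotent kernel. By
\eqref{eq:f0}, it takes $\gamma_\ell$ to
\[
\exp\Bigl(-\ell\sum_{j\ge1}\frac{(-\wp t^2)^j}{2j(2j+1)}\Bigr).
\]
The coefficient of $(-\wp t^2)^{(p-1)/2}$ is $-\ell/(p(p-1))$ plus a
$p$-integral number, so it is not zero. This proves the first assertion.

For the second, put $r=\bu+\frac14c\,\PD(\wp)\in R_1$. By \eqref{eq:f0},
$\gamma_1=1+\frac12\La t+\frac16rt^2-\frac1{12}\La rt^3+O(t^4)$. The
restriction of $\gamma_2$ to $X\times\{x\}$ is the product of
$1+\frac16\wp t^2+O(t^4)$ with this series, in which $\int_X\bu$ is increased
by one. Its coefficient of $t^3$ has integral $-\frac1{12}\PD(\La)$ over $X$.
\end{proof}

\subsection{Localization at a lower stratum}
Fix $\ka_0$ such that $M_{\ka_0}$ contains a point $[A_0]$, and let
$\int_X\bu=\ka_0$. Consider all pairs $(n,\Sigma)$ in which
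$\Sigma\subset M^n_{\ka_0}$ is a compact connected polyhedron containing
$[A_0]$. Define
\[
\LL_\ell=\prod_{(n,\Sigma)}\ \varinjlim_OH_\bullet(O),
\]
where $O$ runs over the open neighborhoods of $\Sigma\times\Sym^\ell X$ in
$Y^n_{\ka_0+\ell}$. Stable classes restrict to $\LL_\ell$.

By continuity of sheaf cohomology,
$\varinjlim H^\bullet(O)=H^\bullet(\Sigma\times\Sym^\ell X)$. Hence
$\LL_\ell$ is an $R_\ell$-module, and by Lemma \ref{lem:mu} the class
$\bar\bu$ acts as $\bu+\sum\bd_i$. For small $O$, the level $\ell$ is closed
in $O$. Poincar\'e duality on that level, followed by pushforward, gives an
$R_\ell$-linear map $\iota:R_\ell\to\LL_\ell$.

Let $i+j=\ell$. The preimage of $\Sigma\times\Sym^\ell X$ under the proper
map $\nu_j$ is $\Sigma\times\Sym^iX\times\Sym^jX$. Both the sets
$\nu_j^{-1}(O)$ and the sets $O'\times\Sym^jX$ are cofinal among its
neighborhoods. So $\nu_j$ induces an $\AAA(X)$-linear map
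$\LL_i\otimes H_\bullet(\Sym^jX)\to\LL_\ell$, compatible with $\iota$.

\begin{lem}\label{lem:mumford}
In $\LL_\ell[[t]]$, the series $T_0(\bu)^{-1}C$ is a polynomial of degree at
most $\ell$.
\end{lem}

\begin{proof}
Take a stabilization near $\Sigma\times\Sym^\ell X$. Over this set,
$\sZ_\psi$ is the projectivization of a twisted bundle of rank
$m=n_a+\ell+N$. By Lemma \ref{lem:top}, the Chern polynomial $\sum c_jt^j$
of that bundle is $T_0(\bu)^{-1}$. So $\sum_jc_j\zeta^{m-j}$ vanishes over
$\Sigma\times\Sym^\ell X$. By continuity and the properness of $\pi$, it
vanishes on $\pi^{-1}(O)$ for small $O$. For $k>\ell$, multiply by
$\zeta^{k-\ell-1}$, cap with $[\sZ_\psi]$ and push forward. The terms with
$j>k$ vanish for dimensional reasons, and we obtain $\sum_jc_jC_{k-j}=0$.
\end{proof}

Fix $x_0\in X$. Define $\LL'$ in the same way as $\LL_1$, using
neighborhoods of $\Sigma\times\{x_0\}$. There is a restriction map
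$\LL_1\to\LL'$.

\begin{lem}\label{lem:inj}
The maps $\iota:R_\ell\to\LL_\ell$ and $\iota:\AAA(X)\to\LL'$ are injective.
They therefore remain injective when $\wp$ is inverted.
\end{lem}

\begin{proof}
Restrict Lemma \ref{lem:mumford} for $\LL_i$, $i\ge1$, to the top level. By
Lemma \ref{lem:top} and Poincar\'e duality, $\gamma_{i,k}$ vanishes in
$\varinjlim H^\bullet(O'\cap M^n_{\ka_0+i})$ for $k>i$. By Lemma
\ref{lem:unit}, so does a power of $\wp$ which is independent of
$(n,\Sigma)$.

In the limit defining $\LL_\ell$, the complement of the level $\ell$ is
filtered by the sets $(O'\cap M^n_{\ka_0+i})\times\Sym^{\ell-i}X$ with
$1\le i\le\ell$. So a fixed power $\wp^m$ kills the limit of the homology of
this complement. If $\iota(r)=0$, the long exact sequence shows that
$\wp^mr$ vanishes on every $\Sigma\times\Sym^\ell X$. Then $\wp^mr=0$ by
Lemma \ref{lem:flag}, so $r=0$. The same argument applies to $\LL'$.
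\end{proof}

\begin{lem}\label{lem:one}
In $\LL'$ we have $\wp\,[Y_{\ka_0+1}]=\frac12\iota(1)$.
\end{lem}

\begin{proof}
Let $O$ be a small neighborhood of $\Sigma\times\{x_0\}$ whose level one, $S$,
is connected. Consider a sequence in $O\setminus S$ converging to
$\Sigma\times\{x_0\}$, and rescale it at the scale at which its curvature
concentrates. The rescaled $F^+$ tends to zero in $L^6$. So a subsequence
converges in $L^6_{1,\mathrm{loc}}$ to a non-flat instanton on $\RR^4$ of
charge at most one, that is, to a standard instanton.

Thus, for small $O$, each connection in $O\setminus S$ is close to a standard
instanton for some center and scale. Since only one unit of charge is
available, any two such choices are close relative to the scale. A partition
of unity therefore makes them continuous. Average $F^-_A$, in radial gauge,
over the ball with this center and scale. This gives an isomorphism
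$\La^-\to\mathfrak{su}(E)$ at the center, as it does for the standard
instanton. A fixed frame of $\La^-$ near $x_0$ then gives a frame of
$\mathfrak{su}(E)$, which we transport along a geodesic to a fixed nearby
point $x'\ne x_0$.

The bundle $\FF|_{x'}$ is defined on all of $O$, and we have trivialized it
on $O\setminus S$. This lifts $\wp=-\frac14p_1(\FF|_{x'})$ to a class
$\rho\in H^4(O,O\setminus S)$. Then $\rho\frown[O]=m[S]$ for a number $m$.
By the Gysin maps we may compute $m$ in $\bar M_{\ka_0+1}$ at
$([A_0],x_0)$, where it is the value of $\rho$ on the cone of Theorem
\ref{thm:glue}.

On the link of that cone our frame defines a map $\SO(3)\to\SO(3)$. The
frame remains defined during the deformation to the spliced connections,
and for those the map is the gluing parameter, up to constant rotations. On
the double cover $E_{x_0}$ of the cone, $\rho$ is therefore the Euler class
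of the trivial bundle with fiber $E_{x_0}$, relative to the tautological
section. It has value $1$ there, so $m=\frac12$.
\end{proof}

\begin{prop}\label{prop:C}
For every $\ka$ and $\La$, and with no condition on $n_a$,
\[
C=\sum_\ell\nu_{\ell*}\bigl(T_\ell\frown
[\bar M_{\ka-\ell}\times\Sym^\ell X]\bigr)
\quad\text{in }H_\bullet(\bar M_\ka)[[t]].
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:span}, we can write the stable class $C$ as
\[
C=\sum_j\nu_{j*}\bigl(r_{\ka,j}\frown[Y_{\ka-j}\times\Sym^jX]\bigr),
\]
where the coefficient of $t^k$ in $r_{\ka,j}\in R_j[[t]]$ has degree
$2k-4j$. Terms with $M_{\ka-j}=\emptyset$ vanish on $\bar M_\ka$. So it
suffices to prove, for all $\La$ and all $\ka_0$ with
$M_{\ka_0}\ne\emptyset$, that
\begin{equation}\label{eq:induct}
r_{\ka_0+\ell,\ell}=T_\ell,\qquad
[Y_{\ka_0+\ell}]=\iota(e_\ell)\ \text{ in }\LL_\ell[\wp^{-1}].
\end{equation}
We use induction on $\ell$. The case $\ell=0$ follows from Lemmas
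\ref{lem:top} and \ref{lem:flag}.

Let $\ell\ge1$ and $\ka=\ka_0+\ell$. Put
\[
\epsilon=[Y_\ka]-\iota(e_\ell),\qquad
\tau=r_{\ka,\ell}-T_\ell=\tau_0t^{2\ell}+O(t^{2\ell+1}),
\]
where $\tau_0\in\QQ$. Note that $\epsilon$ does not depend on $\La$. By
Theorem \ref{thm:glue}, the spaces $M_{\ka-j}$ with $j<\ell$ are nonempty.
So the induction hypothesis gives $r_{\ka,j}=T_j$ for $j<\ell$, and
$[Y_{\ka-j}]=\iota(e_{\ell-j})$ for $0<j\le\ell$. The terms with $j>\ell$
vanish in $\LL_\ell$. Hence
\[
C=T_0\gamma_\ell\,\epsilon+\iota(\tau)
+\iota\Bigl(\sum_{j=0}^\ell T_j\star e_{\ell-j}\Bigr).
\]
Comparing Lemma \ref{lem:mumford} with Proposition \ref{prop:formal}, we
find that
\begin{equation}\label{eq:key}
\gamma_\ell\,\epsilon+\iota(T_0^{-1}\tau)
\quad\text{has degree at most $\ell$ in $t$.}
\end{equation}
If $\epsilon=0$, then $\tau=0$ by Lemma \ref{lem:inj}, because $\tau$ is
divisible by $t^{2\ell}$. We show that $\epsilon=0$ using Lemma
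\ref{lem:unit}.

If $\ell\ge3$, Bertrand's postulate gives a prime $p$ with
$\ell+1<p<2\ell$. The coefficient of $t^{p-1}$ in \eqref{eq:key} gives
$\gamma_{\ell,p-1}\epsilon=0$, and $\gamma_{\ell,p-1}$ is invertible.

If $\ell=2$, choose the spin$^c$ structure so that $\La$ is not torsion. We
have $\gamma_{2,3}\epsilon=0$ and $\gamma_{2,4}\epsilon=-\tau_0\iota(1)$.
Hence $\tau_0\iota(\gamma_{2,3})=0$, and so $\tau_0=0$. Since $\gamma_{2,4}$
is invertible, $\epsilon=0$.

If $\ell=1$, we have $\gamma_{1,2}\epsilon=-\tau_0\iota(1)$. By Lemma
\ref{lem:one}, $\epsilon$ restricts to zero in $\LL'[\wp^{-1}]$. So
$\tau_0=0$ by Lemma \ref{lem:inj}. Since $\gamma_{1,2}$ is invertible,
$\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the coefficient of $t^{1-n_a}$ in Proposition \ref{prop:C} and apply
Lemma \ref{lem:J}.
\end{proof}

\section{The spin invariants in terms of the Donaldson invariants}
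\label{sec:compare}

The conjecture of Leness concerns the case $b_1(X)=0$. It asserts that the
difference between $P_\ka$ and the term $\ell=0$ is a polynomial in $Q_X$,
$\La$, and Donaldson invariants with characteristic classes of the index
bundles at the levels $\ka-i$, $i>0$, inserted. The coefficients are to
depend only on $\ka$, $\La^2$ and topological invariants of $X$.

\begin{proof}[Proof of Theorem \ref{thm:spin}]
By Lemma \ref{lem:mu}, the pullback of $\mu(e^{h+y\wp})$ under $\nu_\ell$ is
$\mu(e^{h+y\wp})\times\bq^{\times\ell}$. Pairing with \eqref{eq:main} gives
the formula. Classes in $H_1$ and $H_3$ can be included in $h$ by giving
them anticommuting coefficients.

Suppose that $b_1(X)=0$, and let $\Omega\in\Sym^2H_2(X)$ be the inverse of the
intersection form. By \eqref{eq:T}, $T_{\ell,k}(\bu,\bq)$ is a universal
rational polynomial in the elements $h,\PD(\La),\Omega,\wp$ of $\AAA(X)$ and
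the numbers $y,Q_X(h),\langle\La,h\rangle,\La^2,\ka,\chi,\si$. At instanton
number $\ka'$, the bundle $-\Ind D$ has
\[
\ch_1=\tfrac12\PD(\La),\qquad
\ch_2=-\tfrac1{12}\Omega+\left(\tfrac18(\La^2-\si)-\tfrac16\ka'\right)\wp .
\]
So $\PD(\La)$, $\Omega$ and $\wp$ are linear combinations of these classes
for $\ka'=\ka-1$ and $\ka'=\ka-2$. This proves the conjecture.
\end{proof}

We record two checks. For $n_a=-1$, formula \eqref{eq:low} gives
$T_{1,2}=-\frac1{12}\int_X\bq$. The correction is
$-\frac1{12}(\frac12Q_X(h)+y)D_{\ka-1}(e^{h+y\wp})$, as Leung found.

Next take $X=\CC\PP^2$, $w$ odd, $\La=0$ and $\ka=\frac74$, so that
$n_a=-2$. Positive scalar curvature excludes harmonic spinors, so $C_4$ must
vanish. From \eqref{eq:low},
\[
T_{0,4}=\tfrac1{288}(\Omega+5\wp)^2-\tfrac1{20}\wp\Omega-\tfrac3{20}\wp^2 .
\]
With complex orientations, $D_{7/4}$ takes the values
$\frac3{16},\frac5{16},\frac{19}{16}$ on $\Omega^2,\Omega\wp,\wp^2$
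\cite{EG}. So this term contributes $-\frac{19}{240}$. The space $M_{3/4}$
is a point, and the level one contributes
$\frac{13}{720}(\frac34+\frac32)+\frac{37}{960}=\frac{19}{240}$.

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Put $q=\la^4$ and $\bq=q\exp\PD(h+y\wp)$. By Proposition \ref{prop:C}, the
operator $\hat T$ takes $\sum_\ka q^\ka D_\ka(e^{h+y\wp})$ to
\[
\mathcal S=\sum_\ka q^\ka\langle\mu(e^{h+y\wp}),C\rangle .
\]
By the simple type condition, the first series is $\la^{3\chi_h}$ times the
part of degree $\delta$ modulo $4$ in $\la$ of
\[
\sum_Kc_K\exp\left(2\la^2y+\tfrac12\la^2Q_X(h)+\la\langle K,h\rangle\right).
\]
Since $\hat T$ preserves degrees modulo $4$, we may apply it to each term
and take this part afterwards. We use Lemma \ref{lem:transport} with
\[
\ba=K,\qquad\beta=\la^{3\chi_h-K^2/8},\qquad
\Psi|_{t=0}=4\la^2+4a\la+\tfrac18a^2\log\la .
\]

We first compute $\Psi$ modulo $a^3$. Let $z_*=\la^2+O(t^2)$ solve the second
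equation of \eqref{eq:node}, and put $s=\frac14t^2z_*$. Then
$qt^4=16s^2(1+2s)$ and $qs_q=s(1+2s)/(2+6s)$. With $z=z_*e^\theta$ and
$v=u-z_*(2+3s)$,
\[
-V=z_*\left((1+3s)\theta^2+s\theta^3+\tfrac1{12}(1+9s)\theta^4+\cdots\right)-v .
\]
Expand $\sqrt{-V}$ in powers of $v$. By Lemma \ref{lem:exact}, $\xi$ kills
\[
-2\operatorname*{Res}_{\theta=0}\sqrt{-V}\,d\theta
=\frac v\varpi-\frac{1+12s+12s^2}{32(1+3s)^2}\frac{v^2}{\varpi^3}+O(v^3),
\qquad\varpi=\sqrt{z_*(1+3s)} .
\]
On the surface $u=q\Psi_q$, this function equals $a$ modulo $a^3$ at $t=0$,
and hence for all $t$. Therefore, modulo $a^3$,
\[
q\Psi_q=z_*(2+3s)+\varpi a+\frac{1+12s+12s^2}{32(1+3s)^2}\,a^2 .
\]
We integrate, fixing the constants by homogeneity and the initial value.
With $\eta=\sqrt{s/(1+3s)}$, the result is
\begin{multline*}
\Psi=\frac{18s^2+18s-\log(1+2s)}{t^2}
+\frac at\left(6\sqrt{s(1+3s)}+2\tanh^{-1}\eta\right)\\
+\frac{a^2}{16}\log\frac{z_*(1+3s)^5}{(1+2s)^4}.
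\end{multline*}

The substitution $(q,t)\mapsto(Lq,t/L)$ fixes $qt$ and adds $\frac12\La$ to
$m=1/t$. At fixed $qt$ we have $ms_m=-3qs_q$. At $a=0$ and $t=1$ we find
\begin{gather*}
q\Psi_q=4s(2+3s),\qquad(q\partial_q)^2\Psi=4s(1+2s),\qquad q\Psi_{qm}=4s,\\
\Psi_{mm}=-2\log(1+2s),\qquad q\Psi_{qa}=\varpi,\qquad
\Psi_{am}=2\tanh^{-1}\eta .
\end{gather*}
Together with the coefficient of $a^2$, these determine
$\int_X\Psi(K,L\bq,t/L)$. At $a=0$ we also have $\Delta=0$ and
$\Delta_u=4z_*(1+3s)^3$. So the other factors in Lemma \ref{lem:transport}
are
\[
\la_0^{3\chi_h-K^2/8}\left(\frac\varpi{\la_0}\right)^{\chi/2}
\left(\frac{z_*(1+3s)^3\varpi}{\la_0^3}\right)^{\si/8},
\qquad\la_0=q_0^{1/4}=\tfrac14\Psi_a|_{a=0}.
\]
Multiplying out at $t=1$, we obtain $\la^{3\chi_h}$ times the $K$-th term of
\eqref{eq:simple}, times the extra factor $\Theta^{(c-K^2)/8}$, where
\[
\Theta=\frac{(1+2s)^2}{(1+3s)^{5/2}}
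\left(\frac34\sqrt{1+3s}+\frac{\tanh^{-1}\eta}{4\sqrt s}\right).
\]

It remains to show that $K^2=c$ whenever $c_K\ne0$. This equality is part of
Witten's conjecture \cite{Wi}; here it is forced by integrality. Let
$\mathcal E$ be the field $\bigcup_{N\ge1}\ZZ[i,1/N]((\la))$. It contains
$\sqrt s$ and $\eta$, and it is closed under taking rational powers of power
series with constant term $1$. By Lemma \ref{lem:mu} and Definition
\ref{defn:C}, the $\mu$-classes of integral homology classes pair with $C_k$
to give elements of $\ZZ[\frac12]$. So at $t=1$, every Taylor coefficient of
$\mathcal S$ in $(h,y)$ lies in $\mathcal E$.

Write the $K$-th term, including its extra factor, as
$\varphi_K(\la)e^{N_K(\la)}$. Since $c_{-K}=(-1)^\delta c_K$,
\[
2\la^{-3\chi_h}\mathcal S=\sum_K\varphi_K(\la)e^{N_K(\la)}
+i^{-\delta}\sum_K\varphi_K(i\la)e^{N_K(i\la)} .
\]
The exponents are distinct polynomials in $(h,y)$, without constant term and
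with coefficients in $\mathcal E$. So their exponentials are linearly
independent over $\CC((\la))$, and solving a finite linear system gives
$\varphi_K\in\mathcal E$. If $c_K\ne0$ and $K^2\ne c$, it follows that
$\Theta\in\mathcal E$, and then that $\tanh^{-1}\eta\in\mathcal E$. The
change of variable $\eta=\frac12\la+\cdots$ is invertible over some
$\ZZ[1/N]$. So only finitely many primes would occur in the denominators of
$\sum_j\eta^{2j+1}/(2j+1)$, which is false. Hence $K^2=c$. Finally, $C_k$
contributes the part of degree $\delta-k$ in $(h,y)$, and Lemma \ref{lem:J}
completes the proof.
\end{proof}

\end{document}
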